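\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\mathbf k}
\newcommand{\ww}{\mathbf w}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[The cubic inequality for the Riesz transforms]{A quantitative maximum principle and the cubic inequality for the Riesz transforms of a nonnegative density}
\author{Claude}
\date{Autonomous unpublished manuscript}

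\begin{abstract}
We study the vector Riesz transform $Rf$ of a nonnegative function $f\in L^2(\R^d)$, measured against the density $f$ itself. On the line, $\int f|Rf|^2=\frac13\int f^3$. We prove that these two integrals are comparable in every dimension, with absolute constants. More generally, $\int f|Rf|^{q-1}$ is comparable to $\int f^q$ for every $q>2$, and this fails for $1<q\le2$. As an application, we identify the domain of the Wasserstein slope of the associated Riesz energy with the set of densities in $L^3$.

These results follow from a weak-type form of the maximum principle. We obtain it by solving a regularized extremal problem and passing to the limit in estimates that depend neither on the regularization nor on the dimension.
\end{abstract}

\maketitle

\section{\bf Introduction}
\noindent
This paper deals with lower bounds for the Riesz transform of a nonnegative density, in which the transform is observed only where the density lives. The model case is the higher-dimensional counterpart of a classical identity for the Hilbert transform.

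\medskip
\paragraph{\bf The cubic inequality.}
Let $\Lambda=(-\Delta)^{1/2}$ and $R=-\nabla\Lambda^{-1}$ on $\R^d$. For $d=1$, the operator $R$ is the Hilbert transform and
\begin{equation}\label{oned}
\int_\R f^3\dd x=3\int_\R f\,|Rf|^2\dd x .
\end{equation}
This identity gives the two expressions of Voiculescu's free Fisher information \cite{Voi}. We ask whether, for $d\ge2$, it survives as the inequality
\begin{equation}\label{cubic}
\int_{\R^d} f^3\dd x\le C\int_{\R^d} f\,|Rf|^2\dd x\qquad\text{for }f\ge0 .
\end{equation}
The reverse inequality follows at once from the boundedness of $R$ on $L^3$. The integral on the right of \eqref{cubic} is the rate of energy dissipation for
\begin{equation}\label{pme}
\partial_tf=\dive(f\,\nabla\Lambda^{-1}f),
\end{equation}
which is a porous medium equation with fractional pressure \cite{CV,LMS}.

Inequality \eqref{cubic} is also the endpoint of a well-known problem in harmonic analysis. Let $R^s\mu$ be the convolution of a positive measure $\mu$ with $x/|x|^{s+1}$. For non-integer $s\in(0,d)$, the problem (see e.g.\ \cite{CPT}) is to compare $\int|R^s\mu|^2\dd\mu$ with the Wolff energy
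\[
\mathcal W_s(\mu)=\int\!\!\int_0^\infty\Big(\frac{\mu(B(x,r))}{r^s}\Big)^2\frac{\mathrm dr}{r}\dd\mu(x).
\]
Mateu, Prat and Verdera \cite{MPV} settled the case $s<1$. For $d-1<s<d$, Eiderman, Nazarov and Volberg \cite{ENV} introduced a method that combines an extremal measure with the maximum principle. Building on it, Jaye, Nazarov, Reguera and Tolsa \cite{JNRT} characterized the boundedness of $R^s$ on $L^2(\mu)$ in that range by means of $\mathcal W_s$. For $s=d-1$ we refer to \cite{NTV,DT}.

If $\mu=f\dd x$ with $f$ smooth and compactly supported, then $(d-s)\mathcal W_s(\mu)$ converges to a multiple of $\int f^3$ as $s\uparrow d$. Thus \eqref{cubic} is the case $s=d$ of the comparison, which none of these works covers. To the best of our knowledge, it has not been proved for any $d\ge2$.

\medskip
\paragraph{\bf Analytical difficulties.}
There are four obstacles.
\begin{enumerate}
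\item[1)] The proof of \eqref{oned} rests on the holomorphy of the cube of a holomorphic function. Gradients of harmonic functions in three or more variables cannot be multiplied in this way.
\item[2)] The proof in \cite{MPV} symmetrizes the kernel over triples of points. For $s>1$ the symmetrized kernel changes sign (cf.\ \cite{Far}).
\item[3)] Calder\'on--Zygmund theory bounds $\int f^3$ by $\int|Rf|^3$, but a priori $Rf$ could be large only where $f$ is small. For exponents $q\le2$ this does happen, see Example \ref{ex:punch}.
\item[4)] For $s<d$, bounded densities with compact support have continuous transforms. For $s=d$ they do not, so that an Euler--Lagrange inequality valid almost everywhere cannot be inserted into a pointwise maximum principle.
\end{enumerate}

\medskip
\paragraph{\bf A generalization of \eqref{cubic}.}
We deduce \eqref{cubic} from the estimate
\begin{equation}\label{intro-weak}
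\big|\{|Rf|>\lambda+t\}\big|\le\frac{64}{t^2}\int_{\R^d} f\,(|Rf|-\lambda)_+\dd x\qquad(\lambda\ge0,\ t>0).
\end{equation}
If $|Rf|\le\lambda$ almost everywhere on $\{f>0\}$, it gives $|Rf|\le\lambda$ almost everywhere in $\R^d$. Hence \eqref{intro-weak} is a quantitative maximum principle. It assumes nothing about the set $\{f>0\}$.

\medskip
\paragraph{\bf Results and plan of the paper.}
In \underline{Section \ref{s:2}} we state \eqref{intro-weak} (Theorem \ref{thm:weak}), the resulting inequalities in the optimal range $q>2$ (Theorem \ref{thm:main}), and the application to the energy of \eqref{pme} (Theorem \ref{thm:slope}).

In \underline{Section \ref{s:3}} we set up an extremal problem, in which mass can be removed from $f$ at a fixed price and $R$ is replaced by a viscous regularization. \underline{Section \ref{s:4}} contains the a priori estimates. The idea of applying the maximum principle to the first variation of such a functional is due to \cite{ENV}. The level at which we work is selected by Struwe's monotonicity trick \cite{Str}. Together with the penalization, it makes all error terms small in $L^1$, so that no decomposition into cubes or scales is needed.

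We pass to the limit in \underline{Section \ref{s:5}} and treat measures in \underline{Section \ref{s:6}}. The Appendix proves a dimension-free weak $(1,1)$ bound, by an obstacle problem argument that we recall from the work of Ouyang, Spector and Stockdale \cite{OSS}.

\begin{remark}
We make no claim about the range $s<d$, nor about densities that change sign. Our numerical constants are explicit but not optimal.
\end{remark}

\section{\bf Main results}\label{s:2}

\subsection{Setup}
\begin{notation}
Integrals are taken over $\R^d$, $d\ge1$, and $\|\cdot\|_p$ is the $L^p$-norm. Vectors carry the Euclidean norm, $|A|$ is the Lebesgue measure of a set $A$, and $r_+=\max\{r,0\}$. The operator $R$ has symbol $-i\xi/|\xi|$ and is an isometry from $L^2(\R^d)$ into $L^2(\R^d;\R^d)$. Its adjoint is $R^*=\Lambda^{-1}\dive$, and
\begin{equation}\label{adjoint}
R^*R=\mathrm{Id},\qquad R^*(he)=-e\cdot Rh\quad\text{for }h\in L^2(\R^d),\ e\in\R^d .
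\end{equation}
\end{notation}

For scalar or vector-valued $u,v\in H^{1/2}$ we have, with a constant $c_d>0$,
\[
a(u,v):=\langle\Lambda u,v\rangle=c_d\iint\frac{(u(x)-u(y))\cdot(v(x)-v(y))}{|x-y|^{d+1}}\dd x\dd y .
\]
Therefore
\begin{equation}\label{markov}
a(u,\beta(u))\ge0\qquad\text{for every monotone Lipschitz map $\beta$ with $\beta(0)=0$.}
\end{equation}
We use the standard fact that the gradient of a Sobolev function vanishes almost everywhere on each of its level sets. We also use the theorem of Ba\~nuelos and Wang \cite{BW}: for $1<p<\infty$ and $p^*=\max\{p,p/(p-1)\}$,
\begin{equation}\label{BW}
\|Rg\|_p\le2(p^*-1)\|g\|_p,\qquad\text{and by duality}\qquad\|R^*\kk\|_p\le2(p^*-1)\|\kk\|_p .
\end{equation}

\subsection{Assumptions}
Our only requirement on the density is the following.
\begin{hypothesis}\label{hyp}
$f\in L^2(\R^d)$ and $f\ge0$ almost everywhere.
\end{hypothesis}

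\begin{example}[The flat punch]\label{ex:punch}
The function $f_0(x)=(1-|x|^2)^{-1/2}$ on the unit ball $B$, extended by zero, is a multiple of the equilibrium density of $B$ for the kernel $|x|^{1-d}$, or for the logarithmic kernel if $d=1$ (see \cite[Chap.~II]{Lan}). Its potential is constant in $B$, so $Rf_0=0$ there. Since $f_0\in L^{2,\infty}$, the space $L^2$ in Hypothesis \ref{hyp} cannot be replaced by $L^{2,\infty}$ in Theorem \ref{thm:weak} or Theorem \ref{thm:main}.

Now put $f_n(x)=n\int_1^{1+1/n}f_0(x/r)\dd r$. Then $0\le f_n\le C\sqrt n$, and $(f_n)$ is bounded in $L^{2,\infty}$. By interpolation, $(Rf_n)$ is bounded in $L^{2,\infty}$ too. Since $R$ commutes with dilations, $Rf_n=0$ in $B$. Hence $f_n|Rf_n|$ vanishes outside the shell $S_n=\{1\le|x|\le1+1/n\}$, and for $1<q\le2$
\[
\int f_n|Rf_n|^{q-1}\dd x\le C\sqrt n\,|S_n|^{1-\frac{q-1}2}\,\|Rf_n\|_{L^{2,\infty}}^{q-1}\le C\,n^{\frac{q-2}2}.
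\]
By Fatou's lemma, $\liminf\int f_n^q\ge\int f_0^q$, which is positive for $q<2$ and infinite for $q=2$. Thus $\int f_n|Rf_n|^{q-1}\big/\int f_n^q\to0$ whenever $1<q\le2$.
\end{example}

\subsection{Statement of the results}

\begin{theorem}\label{thm:weak}
Assume Hypothesis \ref{hyp}. Then, for all $\lambda\ge0$ and $t>0$,
\begin{equation}\label{weak}
\big|\{|Rf|>\lambda+t\}\big|\le\frac{64}{t^2}\int f\,(|Rf|-\lambda)_+\dd x .
\end{equation}
\end{theorem}

For $q>2$ we set
\[
C_q=\frac{16\,q^{q+1}}{(q-1)(q-2)^{q-1}},\qquad K_q=(2q-2)^q\,C_q .
\]

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp} and let $2<q<\infty$. Then, with values in $[0,+\infty]$,
\begin{gather}
\int|Rf|^q\dd x\le C_q\int f\,|Rf|^{q-1}\dd x,\label{strong1}\\
\frac1{K_q}\int f^q\dd x\le\int f\,|Rf|^{q-1}\dd x\le(2q-2)^{q-1}\int f^q\dd x .\label{strong2}
\end{gather}
In particular, \eqref{cubic} holds in every dimension with $C=K_3=41472$. For $1<q\le2$ the first inequality in \eqref{strong2} fails in every dimension, whatever the constant.
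\end{theorem}

\begin{corollary}\label{cor}
Assume Hypothesis \ref{hyp} and let $2<q<\infty$. Then
\begin{equation}\label{local}
\|f\|_q\le K_q^{1/(q-1)}\,\|Rf\|_{L^q(\{f>0\})} .
\end{equation}
\end{corollary}

\begin{remark}
In the frictionless contact of an elastic half-space with a rigid profile $\varphi\in W^{1,1}_{\rm loc}$, the pressure $f\ge0$ and the normal displacement $u$ satisfy $\nabla u=-Rf$ in suitable units. Moreover $u=\varphi$, and hence $Rf=-\nabla\varphi$, almost everywhere on $\{f>0\}$. For square-integrable pressures, \eqref{local} therefore bounds the pressure by the slope of the profile on the contact set alone, however irregular that set may be.
\end{remark}

For the last statement let $d\ge2$, and let $G(x)=c|x|^{1-d}$ be the kernel of $\Lambda^{-1}$. We denote by $(\mathcal P_2,W_2)$ the Wasserstein space of probability measures on $\R^d$ with finite second moment. The energy of \eqref{pme} and its slope are
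\[
\En(\mu)=\frac12\iint G(x-y)\dd\mu(x)\dd\mu(y),\qquad
|\partial\En|(\mu)=\limsup_{W_2(\sigma,\mu)\to0}\frac{(\En(\mu)-\En(\sigma))_+}{W_2(\sigma,\mu)} .
\]

\begin{theorem}\label{thm:slope}
Let $d\ge2$ and let $\mu\in\mathcal P_2$ have finite energy. Then $|\partial\En|(\mu)$ is finite if and only if $\mu=f\dd x$ with $f\in L^3(\R^d)$. In that case
\begin{gather}
\tfrac1{408}\|f\|_3^{3/2}\le|\partial\En|(\mu)\le4\|f\|_3^{3/2},\label{slope}\\
\En(\mu)-\En(\sigma)\le4\|f\|_3^{3/2}\,W_2(\mu,\sigma)\qquad\text{for all }\sigma\in\mathcal P_2 .\label{global}
\end{gather}
\end{theorem}

\paragraph{\bf Outline of the proof.}
We split $f=h+(f-h)$, where $h$ solves the extremal problem $(P_{\delta,\tau})$ below. Its optimality condition bounds the regularized transform of $h$ on $\{h>0\}$, up to the adjoint transform of a vector field $\kk$. We show that this bound holds in the whole space, and that $\kk$ and $f-h$ are controlled in $L^1$ by the integral in \eqref{weak}. The weak $(1,1)$ inequality then yields Theorem \ref{thm:weak}, from which the other results are derived.

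\section{\bf Approximation}\label{s:3}
In Sections \ref{s:3} and \ref{s:4}, the function $f\ge0$ is \emph{bounded and compactly supported}, and $\lambda\ge0$, $\eps>0$ are fixed.

\subsection{The approximate problem}
We need a regularization of $R$ that gains a derivative and still obeys a maximum principle. We obtain it by replacing $\Lambda$ with $\Lambda-\delta\Delta$. For $\delta>0$ let
\[
J_\delta=(\mathrm{Id}+\delta\Lambda)^{-1}=\int_0^\infty e^{-z}e^{-\delta z\Lambda}\dd z,\qquad R_\delta=RJ_\delta,\qquad R_\delta^*=R^*J_\delta .
\]
As an average of Poisson kernels, $J_\delta$ is the convolution with a probability density. It is therefore a contraction on $L^p$, also for vector fields, and $J_\delta\to\mathrm{Id}$ strongly on $L^p$ for $1\le p<\infty$. By Plancherel's theorem, $R_\delta$ and $R_\delta^*$ are bounded from $L^2$ to $H^1$.

We also regularize the positive part, setting
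\[
\psi_\delta(r)=\int_0^r\min\{s_+/\delta,1\}\dd s .
\]
Then $\psi_\delta\in C^1(\R)$ and
\begin{equation}\label{psi}
0\le\psi_\delta'\le1,\qquad(r-\delta)_+\le\psi_\delta(r)\le r_+ .
\end{equation}
For $\tau>0$, the map $v\mapsto\psi_\delta(|v|-\tau)$ vanishes near the origin, so it is Lipschitz and of class $C^1$ on $\R^d$.

\begin{problem}[$P_{\delta,\tau}$]
Minimize
\[
\Phi_\tau(h)=\int h\,\psi_\delta(|R_\delta h|-\tau)\dd x+\eps\int(f-h)\dd x
\]
over $\mathcal K=\{h\in L^2(\R^d):0\le h\le f\text{ a.e.}\}$.
\end{problem}

\subsection{Existence of approximate solutions}

\begin{proposition}\label{prop:exist}
For all $\delta,\tau>0$, Problem $(P_{\delta,\tau})$ has a solution. For any solution $h$, let
\begin{equation}\label{defk}
\kk=h\,\psi_\delta'(|R_\delta h|-\tau)\,\frac{R_\delta h}{|R_\delta h|},
\end{equation}
with $\kk=0$ where $R_\delta h=0$. Then
\begin{equation}\label{EL}
|R_\delta h|+R_\delta^*\kk\le\tau+\eps+\delta\qquad\text{a.e.\ on }\{h>0\}.
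\end{equation}
\end{proposition}

\begin{proof}
The set $\mathcal K$ is weakly compact in $L^2$. If $h_n\rightharpoonup h$ in $\mathcal K$, then $R_\delta h_n\rightharpoonup R_\delta h$ in $H^1$. The convergence is thus strong in $L^2$ on a ball containing the support of $f$. Since $\psi_\delta$ is Lipschitz, $\Phi_\tau(h_n)\to\Phi_\tau(h)$. Hence the minimum is attained.

Let $h$ be a minimizer and $A$ a measurable set. The function $(1-s\mathbf 1_A)h$ belongs to $\mathcal K$ for $0\le s\le1$. By dominated convergence we may differentiate $\Phi_\tau$ along this segment at $s=0^+$, and we get
\begin{align*}
0&\le-\int_Ah\,\psi_\delta(|R_\delta h|-\tau)\dd x-\int\kk\cdot R_\delta(\mathbf 1_Ah)\dd x+\eps\int_Ah\dd x\\
&=\int_Ah\,\big(\eps-\psi_\delta(|R_\delta h|-\tau)-R_\delta^*\kk\big)\dd x .
\end{align*}
As $A$ is arbitrary, the last bracket is nonnegative a.e.\ on $\{h>0\}$. Now \eqref{EL} follows from \eqref{psi}.
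\end{proof}

\section{\bf A priori estimates, uniform in $\delta$}\label{s:4}
All the bounds of this section are expressed in terms of
\[
M_\delta=\int f\,(|R_\delta f|-\lambda)_+\dd x .
\]

\paragraph{\bf First a priori estimate.}
Let $m(\tau)=\min_{\mathcal K}\Phi_\tau$. Taking $f$ as a competitor and using \eqref{psi}, we find
\begin{equation}\label{mbound}
0\le m(\tau)\le M_\delta\qquad\text{for all }\tau>\lambda .
\end{equation}
Both terms of $\Phi_\tau$ are nonnegative. Hence every solution $h$ of $(P_{\delta,\tau})$ with $\tau>\lambda$ satisfies
\begin{equation}\label{first}
\|f-h\|_1\le M_\delta/\eps .
\end{equation}

\paragraph{\bf Second a priori estimate.}
The functional $\Phi_\tau$ does not control $\|\kk\|_1$, because $\psi_\delta'$ is not bounded by a multiple of $\psi_\delta$. We recover this control by choosing $\tau$. The function $m$ is nonincreasing, so it is differentiable almost everywhere, and \eqref{mbound} gives
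\[
\int_\lambda^{\lambda+\eps}(-m'(\tau))\dd\tau\le M_\delta .
\]
Thus there is $\tau\in(\lambda,\lambda+\eps)$ at which $m'$ exists and $-m'(\tau)\le M_\delta/\eps$. We fix this $\tau$, a solution $h$ of $(P_{\delta,\tau})$, and the field $\kk$ from \eqref{defk}.

The function $s\mapsto\Phi_s(h)-m(s)$ is nonnegative, vanishes at $s=\tau$, and is differentiable there. Consequently
\[
m'(\tau)=\frac{\mathrm d}{\mathrm ds}\Phi_s(h)\Big|_{s=\tau}=-\int h\,\psi_\delta'(|R_\delta h|-\tau)\dd x=-\|\kk\|_1 ,
\]
and so
\begin{equation}\label{second}
\|\kk\|_1\le M_\delta/\eps .
\end{equation}

\paragraph{\bf Third a priori estimate: the maximum principle.}
Let $c=\tau+\eps+\delta$. We claim that \eqref{EL} extends to the whole space:
\begin{equation}\label{third}
|R_\delta h|+R_\delta^*\kk\le c\qquad\text{a.e.\ in }\R^d .
\end{equation}
Fix a unit vector $e$. By \eqref{adjoint},
\[
u:=e\cdot R_\delta h+R_\delta^*\kk=R_\delta^*(\kk-he).
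\]
Hence $u\in H^1$ and
\begin{equation}\label{equ}
\Lambda u-\delta\Delta u=\dive(\kk-he)\qquad\text{in }H^{-1}.
\end{equation}
Since $c>0$, the function $w=(u-c)_+$ belongs to $H^1$. By \eqref{EL} we have $w=0$, and thus $\nabla w=0$, a.e.\ on $\{h>0\}$. On the other hand, $\kk-he=0$ on $\{h=0\}$. Therefore $(\kk-he)\cdot\nabla w=0$ a.e.\ in $\R^d$, and testing \eqref{equ} by $w$ gives
\[
a(u,w)+\delta\int|\nabla w|^2\dd x=0 .
\]
By \eqref{markov} we get $\nabla w=0$. As $w\in L^2$, this means $w=0$, that is, $u\le c$ almost everywhere. Letting $e$ run through a countable dense subset of the unit sphere, we obtain \eqref{third}.

\medskip
\paragraph{\bf Fourth a priori estimate.}
From \eqref{third} and $\tau<\lambda+\eps$ we infer
\[
|R_\delta f|\le\lambda+2\eps+\delta+|R^*J_\delta\kk|+|RJ_\delta(f-h)|\qquad\text{a.e.\ in }\R^d .
\]
The functions $J_\delta\kk$ and $J_\delta(f-h)$ lie in $L^1\cap L^2$. By \eqref{first} and \eqref{second}, their $L^1$-norms are at most $M_\delta/\eps$. By Lemma \ref{l:weak11}, each of the last two terms exceeds $\eps$ only on a set of measure at most $2M_\delta/\eps^2$. We conclude that
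\begin{equation}\label{fourth}
\big|\{|R_\delta f|>\lambda+4\eps+\delta\}\big|\le\frac4{\eps^2}\int f\,(|R_\delta f|-\lambda)_+\dd x .
\end{equation}
Note that $h$, $\kk$ and $\tau$ no longer appear. We shall therefore need no compactness for the approximate solutions.

\section{\bf Passage to the limit and proofs of Theorems \ref{thm:weak} and \ref{thm:main}}\label{s:5}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
First let $f$ be bounded with compact support, and take $\eps=t/4$ in \eqref{fourth}. As $\delta\downarrow0$ we have $R_\delta f\to Rf$ in $L^2$, and almost everywhere along a sequence. The right-hand side of \eqref{fourth} converges to that of \eqref{weak}. Almost every point of $\{|Rf|>\lambda+t\}$ eventually belongs to the set on the left of \eqref{fourth}. Fatou's lemma gives \eqref{weak}.

For a general $f$, apply this to $f_n=\min\{f,n\}\mathbf 1_{\{|x|<n\}}$. Then $f_n\to f$, $Rf_n\to Rf$ and $(|Rf_n|-\lambda)_+\to(|Rf|-\lambda)_+$ in $L^2$. We pass to the limit in the same way.
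\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta>0$. We use \eqref{weak} with $t=\theta\lambda$, together with Tonelli's theorem:
\begin{align*}
\int|Rf|^q\dd x&=q(1+\theta)^q\int_0^\infty\lambda^{q-1}\big|\{|Rf|>(1+\theta)\lambda\}\big|\dd\lambda\\
&\le\frac{64\,q(1+\theta)^q}{\theta^2}\int f\int_0^{|Rf|}\lambda^{q-3}(|Rf|-\lambda)\dd\lambda\dd x\\
&=\frac{64\,q(1+\theta)^q}{\theta^2(q-1)(q-2)}\int f\,|Rf|^{q-1}\dd x .
\end{align*}
The choice $\theta=2/(q-2)$ gives \eqref{strong1}.

If the right-hand side of \eqref{strong1} is finite, then $Rf\in L^2\cap L^q$. By \eqref{adjoint} and \eqref{BW}, $\|f\|_q=\|R^*Rf\|_q\le(2q-2)\|Rf\|_q$. This proves the first inequality in \eqref{strong2}. The second follows from H\"older's inequality and \eqref{BW}. For $q=3$ we have $C_3=648$ and $K_3=64\cdot648=41472$. The failure for $1<q\le2$ was shown in Example \ref{ex:punch}.
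\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $g=|Rf|\mathbf 1_{\{f>0\}}\in L^2$. We may assume that $g\in L^q$. Suppose that $f\in L^r$ for some $r\in[2,q)$, and put $\tilde r=1+q(1-1/r)$, so that $r<\tilde r<q$. H\"older's inequality gives
\[
\int f\,g^{\tilde r-1}\dd x\le\|f\|_r\,\|g\|_q^{\tilde r-1}<\infty ,
\]
hence $f\in L^{\tilde r}$ by \eqref{strong2}. Starting from $r=2$, the iterates increase to the fixed point $q$. Thus $f\in L^r$ for all $r\in(2,q)$. For such $r$, \eqref{strong2} and H\"older's inequality yield $\|f\|_r^{r-1}\le K_r\|g\|_r^{r-1}$. We let $r\uparrow q$, using Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\section{\bf Extension to measures and proof of Theorem \ref{thm:slope}}\label{s:6}
Let $d\ge2$. Theorem \ref{thm:main} does not apply directly to a measure $\mu$, so we first approximate $\mu$ by densities whose dissipation is controlled by the slope. We rely on three standard facts.
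\begin{enumerate}
\item[(F1)] If $\nu\in\mathcal P_2$ is a density and $\mu\in\mathcal P_2$, there is an optimal transport map $T$ from $\nu$ to $\mu$. With $\nu_s=((1-s)\mathrm{Id}+sT)_\#\nu$, the function $s\mapsto\int\nu_s^3$ is convex on $[0,1]$ (see \cite{McC}).
\item[(F2)] If moreover $\nu^3\in W^{1,1}$, $\nabla\nu^3=\nu\ww$ with $\ww\in L^2(\nu)$, and $\mu=f\dd x$, then
\[
\frac12\int f^3\dd x\ge\frac12\int\nu^3\dd x+\int\ww\cdot(T-\mathrm{Id})\,\nu\dd x
\]
(see \cite[Section 10.1.1 and Theorem 10.4.6]{AGS}).
\item[(F3)] The energy $\En(\sigma)$ is a positive multiple of $\int|\widehat\sigma|^2|\xi|^{-1}\dd\xi$. Hence the convolutions $\sigma^r$ of $\sigma\in\mathcal P_2$ with the Gaussian of variance $r$ satisfy $\En(\sigma^r)\le\En(\sigma)$. Moreover $\sigma^r\in L^3$, and $W_2(\sigma^r,\sigma)\to0$ as $r\downarrow0$.
\end{enumerate}

\medskip
\noindent{\bf Step 1.}\quad For $\tau,\eps>0$ we minimize
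\[
\mathcal G(\nu)=\En(\nu)+\frac\eps2\int\nu^3\dd x+\frac{W_2^2(\nu,\mu)}{2\tau}
\]
over the densities $\nu\in\mathcal P_2\cap L^3$, on which $\mathcal G$ is finite. The three terms are nonnegative and narrowly lower semicontinuous, and minimizing sequences are tight and bounded in $L^3$. So there is a minimizer $\nu$. Write $D=W_2(\nu,\mu)$. We claim that
\begin{gather}
\int\nu\,|R\nu|^2\dd x\le D^2/\tau^2,\label{prox1}\\
\|\nu\|_3\le\|f\|_3\quad\text{if }\mu=f\dd x\text{ with }f\in L^3.\label{prox2}
\end{gather}

Let $X\in C_c^\infty(\R^d;\R^d)$, and consider the competitors $(\mathrm{Id}+sX)_\#\nu$. At $s=0$, the derivative of the energy is
\[
\frac12\iint\nabla G(x-y)\cdot(X(x)-X(y))\,\nu(x)\nu(y)\dd x\dd y=-\int\nu\,X\cdot R\nu\dd x .
\]
Indeed, the difference quotients of the kernel are dominated by a multiple of $G(x-y)$. The identity is clear for $\nu\in C_c^\infty$, and both sides are continuous on $L^1\cap L^2$.

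The derivative of the second term of $\mathcal G$ is $-\eps\int\nu^3\dive X$. The squared distance is at most $\int|x+sX-T|^2\nu\dd x$, with equality at $s=0$. Since $s$ can have either sign, minimality gives
\begin{equation}\label{ELW}
\nabla\nu^3=\nu\ww\quad\text{in }\mathcal D',\qquad\text{where}\quad\eps\ww-R\nu=\frac{T-\mathrm{Id}}\tau .
\end{equation}
Here $R\nu\in L^2(\nu)$, because $\nu\in L^3$, and so $\ww\in L^2(\nu)$. As $\nu^{1/2}\in L^2\cap L^6$, we get $\nabla\nu^3\in L^1\cap L^{3/2}$. Let $\phi$ be a mollifier. Then $\nu^3*\phi\in L^{3/2}$ since $\nu^3\in L^1$, and $\nu^3-\nu^3*\phi\in L^{3/2}$ by the gradient bound. Thus $\nu^3\in W^{1,1}\cap W^{1,3/2}$, and in particular $\nu\in L^4$.

Since $\dive R_\delta\nu=(\nu-J_\delta\nu)/\delta$ and $\|J_\delta\nu\|_4\le\|\nu\|_4$, H\"older's inequality yields
\[
-\int\nabla\nu^3\cdot R_\delta\nu\dd x=\frac1\delta\int\nu^3(\nu-J_\delta\nu)\dd x\ge0 .
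\]
As $\delta\downarrow0$ we have $R_\delta\nu\to R\nu$ in $L^3$. Hence $\ww$ and $-R\nu$ have a nonnegative scalar product in $L^2(\nu)$. Taking the $L^2(\nu)$-norm of the second identity in \eqref{ELW}, we obtain \eqref{prox1}. Taking its scalar product with $\ww$, we obtain $\int\ww\cdot(T-\mathrm{Id})\nu\ge0$, and \eqref{prox2} follows from (F2).

\medskip
\noindent{\bf Step 2.}\quad Suppose that $S=|\partial\En|(\mu)$ is finite. For each $\tau>0$, (F3) allows us to choose first $r$ and then $\eps$ so small that $\mathcal G(\mu^r)\le\En(\mu)+\tau^2$. The corresponding minimizer $\nu_\tau$, at distance $D_\tau$ from $\mu$, satisfies
\[
\frac{D_\tau^2}{2\tau}\le\En(\mu)-\En(\nu_\tau)+\tau^2 .
\]
Since $\En\ge0$, we have $D_\tau\to0$ as $\tau\downarrow0$. The right-hand side is therefore at most $(S+o(1))D_\tau+\tau^2$, so that $\limsup D_\tau/\tau\le2S$. By \eqref{prox1} and Theorem \ref{thm:main},
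\[
\limsup_{\tau\downarrow0}\int\nu_\tau^3\dd x\le4K_3S^2\le408^2S^2 .
\]
As $\nu_\tau\to\mu$ narrowly, $\mu$ has a density $f\in L^3$, and the first inequality in \eqref{slope} holds.

\medskip
\noindent{\bf Step 3.}\quad Conversely, let $\mu=f\dd x$ with $f\in L^3$, and put $L=4\|f\|_3^{3/2}$. Let $\nu$ be as in Step 1, for arbitrary $\tau,\eps>0$. By \eqref{prox2} and (F1), $\|\nu_s\|_3\le\|f\|_3$ for $0\le s\le1$. Hence, for $\phi\in C_c^\infty$,
\[
\int\phi\,(f-\nu)\dd x\le D\int_0^1\Big(\int|\nabla\phi|^2\nu_s\dd x\Big)^{1/2}\dd s\le D\,\|\nabla\phi\|_3\|f\|_3^{1/2}.
\]
Since $f-\nu\in L^{3/2}$, this extends to all $\phi\in W^{1,3}$. We may take $\phi=G*f$, because $G\in L^1+L^3$ and $\nabla\phi=-Rf$. The energy is a nonnegative quadratic form, so by \eqref{BW}
\[
\En(\mu)-\En(\nu)\le\int(G*f)(f-\nu)\dd x\le LD .
\]
For every $\sigma\in\mathcal P_2$ it follows that
\[
\mathcal G(\sigma^r)\ge\mathcal G(\nu)\ge\En(\mu)-LD+\frac{D^2}{2\tau}\ge\En(\mu)-\frac{\tau L^2}2 .
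\]
We let $\eps\downarrow0$ and then $r\downarrow0$. By (F3),
\[
\En(\mu)-\En(\sigma)\le\frac{\tau L^2}2+\frac{W_2^2(\sigma,\mu)}{2\tau}.
\]
Minimizing in $\tau$ gives \eqref{global}, and with it the second inequality in \eqref{slope}. The proof of Theorem \ref{thm:slope} is complete.\qed

\appendix
\section{}
We prove here the weak-type bound used in the fourth a priori estimate. The idea of replacing the Calder\'on--Zygmund decomposition by an obstacle problem is that of \cite{OSS}, and the $L^1$-estimate below is of Brezis--Strauss type \cite{BS}. We give a complete proof, which also covers $R^*$. The classical weak $(1,1)$ theorem would suffice for our results with constants depending on $d$.

\begin{lemma}\label{l:weak11}
Let $(\mathcal T,N)$ be either $(R,1)$ or $(R^*,d)$. For all $g\in(L^1\cap L^2)(\R^d;\R^N)$ and $b>0$,
\[
\big|\{|\mathcal Tg|>b\}\big|\le\frac2b\,\|g\|_1 .
\]
\end{lemma}

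\begin{proof}
For $\rho>0$ let $\beta_\rho(v)=v/\max\{|v|,\rho\}$. This map is Lipschitz on $\R^N$ and is the gradient of a convex function. For $\kappa>0$, convex minimization in $H^{1/2}$ yields a solution $u_\rho$ of
\[
\kappa u_\rho+\Lambda u_\rho+b\,\beta_\rho(u_\rho)=g .
\]
We test by $\beta_\eta(u_\rho)$, use \eqref{markov}, and let $\eta\downarrow0$. Writing $v_\rho=b\,\beta_\rho(u_\rho)$, monotone convergence gives
\[
\kappa\|u_\rho\|_1+\|v_\rho\|_1\le\|g\|_1,\qquad\text{hence}\qquad\|v_\rho\|_2^2\le b\|g\|_1 .
\]
So $u_\rho=(\kappa+\Lambda)^{-1}(g-v_\rho)$ is bounded in $H^1$, uniformly in $\rho$. Along a sequence $\rho\downarrow0$ we have $v_\rho\rightharpoonup v$ in $L^2$, and $u_\rho\to u$ weakly in $H^1$ and almost everywhere. Moreover $|v_\rho|\to b$ a.e.\ on $\{u\ne0\}$. By lower semicontinuity and Fatou's lemma,
\[
g=\kappa u+\Lambda u+v,\qquad\|v\|_1\le\|g\|_1,\qquad\|v\|_2^2\le b\|g\|_1,\qquad b\,|\{u\ne0\}|\le\|g\|_1 .
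\]
The function $\mathcal T\Lambda u$ equals $-\nabla u$ or $\dive u$, so it vanishes a.e.\ on $\{u=0\}$. Since $\mathcal T$ is a contraction on $L^2$, Chebyshev's inequality gives
\begin{equation}\label{cheb}
\big|\{|\mathcal Tg|>b\}\big|\le\frac{\|g\|_1}b+\frac{\big(\sqrt{b\|g\|_1}+\|\kappa u\|_2\big)^2}{b^2}.
\end{equation}
Finally, $\kappa u=\kappa(\kappa+\Lambda)^{-1}(g-v)$, where $g-v$ is bounded in $L^1\cap L^2$ uniformly in $\kappa$. Splitting the frequencies at $|\xi|=\sqrt\kappa$, we find
\[
\|\kappa u\|_2^2\le C(d)\,\kappa^{d/2}\|g-v\|_1^2+\kappa\|g-v\|_2^2\longrightarrow0\qquad\text{as }\kappa\downarrow0 .
\]
The claim follows from \eqref{cheb}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{BW} R. Ba\~nuelos, G. Wang, Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms, \emph{Duke Math. J.} 80 (1995).
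\bibitem{BS} H. Brezis, W. A. Strauss, Semi-linear second-order elliptic equations in $L^1$, \emph{J. Math. Soc. Japan} 25 (1973).
\bibitem{CV} L. Caffarelli, J. L. V\'azquez, Nonlinear porous medium flow with fractional potential pressure, \emph{Arch. Ration. Mech. Anal.} 202 (2011).
\bibitem{CPT} V. Chousionis, L. Prat, X. Tolsa, Square functions of fractional homogeneity and Wolff potentials, arXiv:1410.5272.
\bibitem{DT} D. D\c{a}browski, X. Tolsa, The measures with $L^2$-bounded Riesz transform satisfying a subcritical Wolff-type energy condition, arXiv:2106.00303.
\bibitem{ENV} V. Eiderman, F. Nazarov, A. Volberg, The $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is unbounded for $1<s<2$, arXiv:1109.2260.
\bibitem{Far} H. M. Farag, The Riesz kernels do not give rise to higher dimensional analogues of the Menger--Melnikov curvature, \emph{Publ. Mat.} 43 (1999).
\bibitem{JNRT} B. Jaye, F. Nazarov, M. C. Reguera, X. Tolsa, The Riesz transform of codimension smaller than one and the Wolff energy, arXiv:1602.02821.
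\bibitem{Lan} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.
\bibitem{LMS} S. Lisini, E. Mainini, A. Segatti, A gradient flow approach to the porous medium equation with fractional pressure, \emph{Arch. Ration. Mech. Anal.} 227 (2018).
\bibitem{MPV} J. Mateu, L. Prat, J. Verdera, The capacity associated to signed Riesz kernels, and Wolff potentials, \emph{J. Reine Angew. Math.} 578 (2005).
\bibitem{McC} R. J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997).
\bibitem{NTV} F. Nazarov, X. Tolsa, A. Volberg, On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1, \emph{Acta Math.} 213 (2014).
\bibitem{OSS} Y. Ouyang, D. Spector, C. B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform, preprint, 2026 (cited from memory; no statement from it is used without proof).
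\bibitem{Str} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} 160 (1988).
\bibitem{Voi} D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory, I, \emph{Comm. Math. Phys.} 155 (1993).
\end{thebibliography}

\end{document}
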